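\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Constant mean curvature multigraphs and\\ local Bernstein type theorems in $\M^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a hypersurface of constant mean curvature $H>0$ in $\M^n\times\R$, with
angle function $\nu$. Suppose that $\Ric\ge(n-1)c$ on its projection, and put
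$\mu=nH/(n-1)$. The base need not be complete.

For $n=2,3$ and $\mu^2+c>0$, we show that $\Sigma$ is vertical as soon as $\nu$ keeps its
sign on one relatively compact intrinsic ball of radius larger than $C_n/\sqrt{\mu^2+c}$.
Here $C_2=6\pi$ and $C_3=\pi$. The radius has the optimal order, and $C_3$ is the best
constant.

For $n=2,3$ and $\mu^2+c=0$, a complete $\Sigma$ on which $\nu$ keeps its sign is a
vertical cylinder or an entire graph over a covering of the base. For $n=2$ we determine
the bases over which such graphs exist.

For every $n\ge4$ there are counterexamples, and no lower bound on $H$ removes them.
\end{abstract}

\section{Introduction}

By a theorem of Hoffman, Osserman and Schoen \cite{HOS}, planes and right cylinders are
the only complete constant mean curvature surfaces of $\R^3$ whose normal stays in a
closed hemisphere. For a hypersurface of a product $\M^n\times\R$ with unit normal $N$,
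one asks instead that $\nu=\ip{N}{\partial_t}$ keep its sign, that is, $\nu\ge0$ or
$\nu\le0$. If $\nu$ has no zeros, the hypersurface is called a \emph{multigraph}.

An \emph{$H$-hypersurface} will be a connected immersed hypersurface $\Sigma$, without
boundary, of constant mean curvature $H>0$. Let $\pi:\Sigma\to\M^n$ be the projection. For
$U\subset\Sigma$ we put
\[
c(U)=\inf\Big\{\frac{\Ric_{\M}(v)}{n-1}:\ v\in T_{\pi(p)}\M,\ |v|=1,\ p\in U\Big\},
\qquad \mu=\frac{nH}{n-1}.
\]
The main theorem of Espinar and Rosenberg \cite{ER} concerns $n=2$, a complete base and
$c(\Sigma)<0$. It says that a complete $H$-surface with $\mu^2+c(\Sigma)>0$, on which
$\nu$ keeps its sign, is a vertical cylinder. Our main result needs the sign condition on
a single ball, needs neither $\Sigma$ nor $\M$ to be complete, and holds in dimension
three as well.

\medskip
\noindent{\bf Theorem \ref{tmain}:}
{\it Let $n\in\{2,3\}$, $C_2=6\pi$ and $C_3=\pi$. Let $B$ be a relatively compact
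intrinsic ball of radius $R$ in an $H$-hypersurface $\Sigma$ of $\M^n\times\R$. If
\[
\mu^2+c(B)>0,\qquad R>\frac{C_n}{\sqrt{\mu^2+c(B)}},
\]
and $\nu$ keeps its sign on $B$, then $\nu\equiv0$ on $\Sigma$.}
\medskip

The constant $C_3$ cannot be lowered, and $C_2$ cannot be lowered below $\pi$
(Remark \ref{rsharp}).

Let us place this among earlier results. Multigraphs are stable, and the distance to the
boundary of a stable $H$-surface was estimated by Rosenberg \cite{Ro}; in $\M^2\times\R$
his condition reads $3H^2+c>0$. Mazet \cite{Maz} found the sharp estimate in space forms.
The introduction of \cite{Ma} remarks that a bound for graphs with $4H^2+c>0$ follows from
the stability estimate \cite[Theorem 2.8]{MPR}, but as far as we can see that estimate
applies directly only when $3H^2+c>0$. The proof in \cite{ER} is a limit argument and
gives no radius. For the critical value $H=1/2$ in $\mathbb H^2\times\R$, Hauswirth,
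Rosenberg and Spruck \cite{HRS} proved that complete multigraphs are entire graphs; see
\cite{DH,MR} for other homogeneous spaces.

Our method is to follow a shortest path for the induced metric weighted by a power of a
positive Jacobi function. This idea is due to Fischer-Colbrie \cite{FC}, and was carried
to higher dimensions by Shen and Ye \cite{SY} and by Elbert, Nelli and Rosenberg
\cite{ENR}. We reach the exact threshold for $H$ because our Jacobi function is $\nu$,
whose gradient is part of the second fundamental form.

The paper is organized as follows. Section 2 contains the pointwise inequalities, and
Section 3 the proof of Theorem \ref{tmain}. In Section 4 we include the critical value of
$H$, and extend the theorem of \cite{HRS} to variable curvature and to dimension three:

\medskip
\noindent{\bf Theorem \ref{tcrit}:}
{\it Let $n\in\{2,3\}$, and let $\Sigma$ be a complete $H$-hypersurface with
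$\mu^2+c(\Sigma)\ge0$ on which $\nu$ keeps its sign. Then either $\Sigma$ is a vertical
cylinder, or $\M$ is complete and $\pi:\Sigma\to\M$ is a covering map.}
\medskip

For surfaces we decide when the second alternative occurs:

\medskip
\noindent{\bf Theorem \ref{texist}:}
{\it Let $\M^2$ be complete, with Gauss curvature $\kappa\ge-4H^2$ and universal cover
$\widetilde\M$. There is a complete $H$-multigraph in $\M^2\times\R$ if and only if
$\int_{\widetilde\M}(4H^2+\kappa)\le2\pi$.}
\medskip

In Section 5 we show that the theorem of \cite{ER} holds exactly for $n\le3$:

\medskip
\noindent{\bf Theorem \ref{tcounter}:}
{\it Let $n\ge4$. For every $H>0$ there are a complete $\M^n$ and a complete $H$-graph
$\Sigma$ over a domain of $\M^n$ with $c(\Sigma)>0$. For some $H>(n-1)/n$ there is also a
complete $H$-graph over a domain of a complete $\M^n$ with $\Ric\ge-(n-1)$ everywhere.}

\section{The geometry of hypersurfaces in $\M^n\times\R$}

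From now on $\M=\M^n$ is a connected Riemannian manifold, possibly incomplete. Let $g$ be
the induced metric of $\Sigma$, $h$ the height function, $T=\nabla h$, and
$A=-\overline\nabla N$, with $\tr A=nH=(n-1)\mu$. Bars refer to $\M\times\R$. The field
$\partial_t=T+\nu N$ is parallel, so
\begin{equation}\label{basic}
|T|^2=1-\nu^2,\qquad \nabla_XT=\nu AX,\qquad \nabla\nu=-AT,\qquad \Delta h=nH\nu,
\end{equation}
and $\nu$ solves the Jacobi equation
\begin{equation}\label{jacobi}
\Delta\nu+q\nu=0,\qquad q=|A|^2+\overline{\Ric}(N).
\end{equation}
If $\nu$ keeps its sign on a connected open set, we may assume $\nu\ge0$ there, after
reflecting in a slice. By the strong maximum principle and unique continuation, either
$\nu>0$ on that set or $\nu\equiv0$ on $\Sigma$. In the second case $T=\partial_t$, so
$\Sigma$ is a vertical cylinder if it is complete.

Where $\nu>0$ we write $w=\log\nu$, so that $-\Delta w=q+|\nabla w|^2$. Once a unit
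tangent vector $e$ is given, $X^\perp$ denotes the component of $X\in T\Sigma$ orthogonal
to $e$.

\begin{lema}\label{l3}
Let $n=3$ and $\Ric_\M\ge2c$ at $\pi(p)$. For every unit $e\in T_p\Sigma$,
\[
\Ric_\Sigma(e)+q\ \ge\ (2+|T^\perp|^2)(\mu^2+c)+2\mu\ip{T^\perp}{\nabla\nu}
+\mu^2\nu^2|T^\perp|^2 .
\]
In particular, if $\nu(p)>0$ and $\mu^2+c\ge0$, then
\begin{equation}\label{key3}
\Ric_\Sigma(e)+q+|(\nabla w)^\perp|^2\ \ge\ 2(\mu^2+c).
\end{equation}
\end{lema}

\begin{proof}
Let $E\subset T_p\Sigma$ be the plane orthogonal to $e$. Write $T=\xi e+V$ with $V\in E$,
and $v=|V|^2$. By the Gauss equation,
\[
\Ric_\Sigma(e)+q=\big[\overline\Ric(e)+\overline\Ric(N)-\overline{\sec}(e,N)\big]
+\big[|A|^2-|Ae|^2+2\mu\ip{Ae}{e}\big].
\]
The first bracket is $S/2-\overline{\sec}(E)$, where $S\ge6c$ is the scalar curvature of
$\M$. The projection multiplies areas in $E$ by $\sqrt{1-v}$. As $\dim\M=3$, we get
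$\overline{\sec}(E)=(1-v)(S/2-\Ric_\M(\zeta))$, with $\zeta$ a unit vector orthogonal to
$d\pi(E)$. So the first bracket equals
\[
vS/2+(1-v)\Ric_\M(\zeta)\ \ge\ (2+v)c .
\]

Let $b=(Ae)^\perp$, and let $C$ be the restriction to $E$ of the bilinear form $A-\mu I$.
Then $\tr C=-\ip{Ae}{e}$, so the second bracket equals $2\mu^2+|b|^2+|C|^2$. By
\eqref{basic},
\[
\ip{V}{\nabla\nu}=-\xi\ip bV-C(V,V)-\mu v .
\]
Expanding $|b+\mu\xi V|^2+|C+\mu V\otimes V|^2\ge0$ and using $\xi^2+v=1-\nu^2$, we find
\[
|b|^2+|C|^2\ \ge\ 2\mu\ip V{\nabla\nu}+\mu^2v+\mu^2\nu^2v .
\]
This proves the first inequality. The second follows from
$|(\nabla w)^\perp+\mu\nu V|^2\ge0$.
\end{proof}

When $n=2$, let $K$ and $\kappa$ be the Gauss curvatures of $\Sigma$ and $\M$, and let
$P=\mu^2+\kappa$. Choose an orthonormal basis with $T=|T|e_1$, and write
$Ae_1=ae_1+be_2$ and $z=a+ib$. Then $\det A=\mu a-|z|^2$. From $K=\det A+\kappa\nu^2$ and
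$\overline\Ric(N)=\kappa(1-\nu^2)$ we obtain
\begin{equation}\label{dim2}
q=P(1-\nu^2)+\mu^2\nu^2-2\mu a+2|z|^2,\qquad K+q=P-\mu a+|z|^2 .
\end{equation}

\begin{lema}\label{l2}
Let $n=2$. Where $\nu>0$ and $P\ge0$,
\begin{align}
K+q+\tfrac12|\nabla w|^2&\ge-\tfrac12\mu^2\nu^2,\label{ia}\\
K+2q+2|\nabla w|^2&\ge-\tfrac18\mu^2\nu^2,\label{ib}\\
q+2|\nabla w|^2&\ge\tfrac12\mu^2\nu^2.\label{ic}
\end{align}
\end{lema}

\begin{proof}
By \eqref{basic}, $|\nabla w|^2=(\nu^{-2}-1)|z|^2$. So the left sides are at least
\[
-\mu a+\frac{a^2}{2\nu^2},\qquad \mu^2\nu^2-3\mu a+\frac{2a^2}{\nu^2},\qquad
\mu^2\nu^2-2\mu a+\frac{2a^2}{\nu^2},
\]
respectively. Now minimize in $a$.
\end{proof}

Finally we record the Riccati equation of the metric $\hat g=\nu^{2\alpha}g$, for a
constant $\alpha$. Suppose $\nu>0$ near a compact intrinsic ball $\overline{B(p,R)}$. This
ball has nonempty boundary, since $\Delta h>0$ is impossible on a closed manifold. Let
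$\gamma:[0,L]\to\Sigma$ be a $\hat g$-shortest path from $p$ to that boundary. We always
parametrize $\gamma$ by $g$-arc length $s$, so $L\ge R$, and a prime denotes $d/ds$.
Interior points of $\gamma$ are not cut points of $p$, so the $\hat g$-distance $\rho$ to
$p$ is smooth near $\gamma((0,L))$. There we put
\[
e=\nabla\rho/|\nabla\rho|,\qquad k=\dv e,\qquad D=k+\alpha w' .
\]
Thus $e=\gamma'$ along $\gamma$.

\begin{lema}\label{lric}
On $(0,L)$ we have $\nabla_ee=\alpha(\nabla w)^\perp$ and
\begin{equation}\label{ric}
-D'\ \ge\ \frac{k^2}{n-1}+\alpha kw'+\alpha|\nabla w|^2+\Ric_\Sigma(e)+\alpha q .
\end{equation}
\end{lema}

\begin{proof}
The first formula holds because $|\nabla\rho|=\nu^\alpha$. It gives
$\dv(\nabla_ee)=\alpha(\Delta w-w''-kw')$. On the other hand,
$\dv(\nabla_ee)=k'+|\mathrm{II}|^2+\Ric_\Sigma(e)$, where $\mathrm{II}$ is the second
fundamental form of the level sets of $\rho$. It remains to use
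$|\mathrm{II}|^2\ge k^2/(n-1)$ and $-\Delta w=q+|\nabla w|^2$.
\end{proof}

\section{$H$-hypersurfaces with $\mu^2+c>0$}

In dimension three, \eqref{key3} and \eqref{ric} are all we need. In dimension two the
Riccati inequality has an error of size $\mu^2\nu^2$. We will take $\alpha=2$, so that the
integral of this error is a multiple of the $\hat g$-length. That length is controlled by
the next lemma, whose proof is a maximum principle argument in the style of Cheng and Yau
\cite{CY}.

\begin{lema}\label{lko}
Let $n=2$, and let $U\subset\Sigma$ be a connected open set where $\nu>0$ and $P\ge0$. If
the closed ball of center $p$ and radius $\ell$ in $(U,\hat g=\nu^4g)$ is compact, then
$\mu\ell\le5\nu(p)$.
\end{lema}

\begin{proof}
Let $\rho$ be the $\hat g$-distance to $p$, $E=\ell^2-\rho^2$ and $f=E/\nu$. The maximum
of $f$ on the ball is attained at a point $p_0$ with $E(p_0)>0$. On a shortest path from
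$p$ to $p_0$ we have $E\ge E(p_0)$, and hence $\nu\ge\nu(p_0)$. By \eqref{ib}, the
curvature of $\hat g$ along this path is
\[
\nu^{-4}(K-2\Delta w)\ \ge\ -\frac{\mu^2}{8\nu(p_0)^2}.
\]
The Laplacian comparison theorem gives $\hat\Delta\rho^2\le4+\mu\rho/(\sqrt2\,\nu)$ at
$p_0$. If $p_0$ is a cut point this holds in Calabi's barrier sense, which suffices.

At $p_0$ we have $\hat\nabla w=\hat\nabla\log E$ and $\hat\Delta w\ge\hat\Delta\log E$.
With \eqref{ic} this yields
\[
\frac{\mu^2}{2\nu^2}\ \le\ -\hat\Delta w+|\hat\nabla w|_{\hat g}^2\ \le\
\frac{\hat\Delta\rho^2}{E}+\frac{8\rho^2}{E^2}.
\]
Multiplying by $E^2$ we get $\frac12(\mu f)^2\le8\ell^2+\ell\mu f/\sqrt2$ at $p_0$, so
$\mu f(p_0)\le5\ell$. Since $f(p_0)\ge f(p)=\ell^2/\nu(p)$, the lemma follows.
\end{proof}

\begin{teo}\label{tmain}
Let $n\in\{2,3\}$, $C_2=6\pi$ and $C_3=\pi$. Let $B$ be a relatively compact intrinsic
ball of radius $R$ in an $H$-hypersurface $\Sigma$ of $\M^n\times\R$. If $\mu^2+c(B)>0$,
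$R>C_n/\sqrt{\mu^2+c(B)}$ and $\nu$ keeps its sign on $B$, then $\nu\equiv0$ on $\Sigma$.
\end{teo}

\begin{proof}
Put $\delta=\sqrt{\mu^2+c(B)}$. If $\nu\not\equiv0$, we may assume $\nu>0$ on $B$. Take
the path $\gamma$ of Section 2 for a slightly smaller concentric ball, so that
$L>C_n/\delta$. We will prove that $L\le C_n/\delta$.

\medskip
\noindent{\bf Case $n=3$.} Take $\alpha=1$. Since
$\frac12k^2+kw'+w'^2=\frac12D^2+\frac12w'^2$, inequalities \eqref{ric} and \eqref{key3}
give
\begin{equation}\label{ric3}
-D'\ \ge\ \tfrac12D^2+\tfrac12w'^2+2\delta^2 .
\end{equation}
So $\arctan(D/2\delta)$ has derivative at most $-\delta$ on $(0,L)$, and
$L\le\pi/\delta$.

\medskip
\noindent{\bf Case $n=2$.} Take $\alpha=2$. Let $\tau$ be a unit normal to $\gamma$ in
$\Sigma$, and put
\[
w_\tau=\ip{\nabla w}{\tau},\qquad x=\mu\nu\ip Te,\qquad y=\mu\nu\ip T\tau,\qquad Z=D+x .
\]

\noindent{\bf Claim:} $-Z'\ge\frac12Z^2+\delta^2-\frac13\mu^2\nu^2$.

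\smallskip
\noindent{\it Proof of the Claim:} By \eqref{basic} and Lemma \ref{lric},
\begin{align*}
x'&=xw'+2yw_\tau+\mu\nu^2\ip{Ae}e,\\
-D'&\ge D^2-2Dw'+2w'^2+2w_\tau^2+K+2q .
\end{align*}
Also $xw'+yw_\tau=\mu\ip T{\nabla\nu}=-\mu(1-\nu^2)a$. Hence, by \eqref{dim2},
\[
K+2q=P(2-\nu^2)+\mu^2\nu^2+3|z|^2-3\mu\nu^2a+3(xw'+yw_\tau).
\]
As $P(2-\nu^2)\ge\delta^2$, these formulas give
\begin{align*}
-Z'\ \ge\ &\delta^2+\mu^2\nu^2+\big[D^2-2(D-x)w'+2w'^2\big]+\big[2w_\tau^2+yw_\tau\big]\\
&+\big[3|z|^2-\mu\nu^2(3a+\ip{Ae}e)\big].
\end{align*}
Minimizing in $w'$ and $w_\tau$, the first two brackets are at least $\frac12Z^2-x^2$ and
$-y^2/8$. Write $e=\cos\theta\,e_1+\sin\theta\,e_2$. Then
\[
3a+\ip{Ae}e=(3+\cos2\theta)a+b\sin2\theta+\mu\sin^2\theta
\le|z|\sqrt{4+12\cos^2\theta}+\mu\sin^2\theta .
\]
So the third bracket is at least
$-\mu^2\nu^2\sin^2\theta-\mu^2\nu^4(\frac13+\cos^2\theta)$. Finally,
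$x^2=\mu^2\nu^2(1-\nu^2)\cos^2\theta$ and $y^2=\mu^2\nu^2(1-\nu^2)\sin^2\theta$. Adding up,
\[
-Z'\ \ge\ \tfrac12Z^2+\delta^2
-\mu^2\nu^2\Big(\tfrac13\nu^2+\tfrac18(1-\nu^2)\sin^2\theta\Big),
\]
which proves the Claim.

\smallskip
Now let $\lambda(s)=\mu^2\int_s^L\nu^2$. Because $\gamma$ is a shortest path,
$\lambda(s)/\mu^2$ is the $\hat g$-distance from $\gamma(s)$ to the boundary of the
smaller ball. Lemma \ref{lko} gives $\lambda\le5\mu\nu$. For $Y=Z+\frac23\lambda$ we
deduce
\[
-Y'\ \ge\ \delta^2+\tfrac12Z^2+\tfrac13\mu^2\nu^2\ \ge\
\delta^2+\tfrac12Z^2+\tfrac1{75}\lambda^2\ \ge\ \delta^2+\tfrac1{36}Y^2 .
\]
The last step is the Cauchy--Schwarz inequality, as $2+\frac49\cdot75<36$. So
$\arctan(Y/6\delta)$ has derivative at most $-\delta/6$ on $(0,L)$, and
$L\le6\pi/\delta$.
\end{proof}

The following immediate consequence contains the main theorem of \cite{ER}.

\begin{cor}\label{cdense}
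Let $n\in\{2,3\}$, and let $\Sigma$ be a complete $H$-hypersurface with
$\mu^2+c(\Sigma)>0$ which is not a vertical cylinder. Then $\nu$ takes both signs in every
intrinsic ball of radius larger than $C_n/\sqrt{\mu^2+c(\Sigma)}$.
\end{cor}

\begin{remark}\label{rsharp}
Let $\M$ be the space form of curvature $c$, with metric $dr^2+j(r)^2g_{\mathbb S^{n-1}}$,
and let $\delta^2=\mu^2+c>0$. The rotational $H$-graph centered at $r=0$ has
$|T|=t(r):=nHj^{1-n}\int_0^rj^{n-1}$. It exists while $t<1$, and its intrinsic radius is
$\int(1-t^2)^{-1/2}dr$. For $n=2$ one finds $dt/dr=(\mu^2+ct^2)/2\mu$, so the radius is
\[
\int_0^1\frac{2\mu\,dt}{(\mu^2+ct^2)\sqrt{1-t^2}}=\frac\pi\delta .
\]
Thus for all $H$ and $c$ our radius is within a factor $6$ of the optimal one.

For $n=3$ and $c=1$, the graph covers balls of $\mathbb S^3$ whose radii tend to $\pi$ as
$H\to0$, while $\delta\to1$. So $C_3$ cannot be lowered. For $n=3$ and $c\le0$ one has
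$dt/dr\le2(\mu-t\sqrt{-c})\le2(\mu^2+ct^2)/\mu$, and the radius is at least
$\pi/4\delta$. So the order $1/\delta$ is also optimal near the critical value of $H$.
\end{remark}

\section{Complete $H$-hypersurfaces with $\mu^2+c\ge0$}

\begin{teo}\label{tcrit}
Let $n\in\{2,3\}$, and let $\Sigma$ be a complete $H$-hypersurface with
$\mu^2+c(\Sigma)\ge0$ on which $\nu$ keeps its sign. Then either $\Sigma$ is a vertical
cylinder, or $\M$ is complete and $\pi:\Sigma\to\M$ is a covering map. In the second case
the metric $\nu^2g$ is complete.
\end{teo}

\begin{proof}
We may assume $\nu>0$. It is enough to show that $\hat g=\nu^2g$ is complete. Indeed,
$\pi^*g_\M=g-dh^2\ge\hat g$ is then complete, and a local isometry from a complete
manifold to a connected one is a covering of a complete manifold.

Suppose that some divergent path from a point $p$ has finite $\hat g$-length $\ell$. The
$\hat g$-shortest paths from $p$ to $\partial B(p,i)$ have $\hat g$-length at most $\ell$.
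As $i\to\infty$, a subsequence converges to a $\hat g$-minimizing geodesic
$\gamma:[0,\infty)\to\Sigma$, parametrized by $g$-arc length, with
\begin{equation}\label{finite}
\int_0^\infty\nu\,ds\le\ell .
\end{equation}
Lemma \ref{lric} applies on $(0,\infty)$ with $\alpha=1$. For $n=3$ we get \eqref{ric3}
with $\delta=0$. For $n=2$, \eqref{ric} and \eqref{ia} give
$-D'\ge D^2-Dw'+\frac12w'^2-\frac12\mu^2\nu^2$. In both cases it follows that
\begin{equation}\label{two}
D'\le-\tfrac12D^2+\tfrac12\mu^2\nu^2,\qquad
\Big(\frac D\nu\Big)'=\frac{D'-Dw'}{\nu}\le-\frac{(D+w')^2}{3\nu}+\tfrac12\mu^2\nu .
\end{equation}
By \eqref{finite} and the second inequality, $D/\nu$ has a limit in $[-\infty,\infty)$ as
$s\to\infty$.

If the limit is $-\infty$, then $D<-2\mu\nu$ for large $s$. The first inequality gives
$D'\le-\frac38D^2$, so $D$ blows up at a finite value of $s$, which is impossible.

If the limit is finite, then $\int_1^\infty|D|<\infty$ by \eqref{finite}, and
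$\int_1^\infty(D+w')^2/\nu<\infty$ by \eqref{two}. The Cauchy--Schwarz inequality and
\eqref{finite} give $\int_1^\infty|D+w'|<\infty$. Hence $w'$ is integrable, and $\nu$ is
bounded away from zero along $\gamma$. This contradicts \eqref{finite}.
\end{proof}

The next lemma is suggested by Daniel's correspondence \cite{Da}. When $\kappa$ is
constant, $\tilde g$ is the metric which the sister minimal surface receives from its
base.

\begin{lema}\label{lsister}
If $n=2$ and $\nu>0$, then $\tilde g=\nu^2g+dh^2$ has Gauss curvature $4H^2+\kappa$, and
the same area element as $\pi^*g_\M$.
\end{lema}

\begin{proof}
The set $\{T\ne0\}$ is dense because $\Delta h>0$, so we may work there. Let
$\theta^1,\theta^2$ be dual to $e_1,e_2$, and let
$\omega=(b\,\theta^1+(\mu-a)\theta^2)/|T|$. By \eqref{basic},
\[
d\theta^1=\nu\omega\wedge\theta^2,\qquad d\theta^2=-\nu\omega\wedge\theta^1,\qquad
d\nu=-|T|(a\theta^1+b\theta^2).
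\]
The metrics $\pi^*g_\M$ and $\tilde g$ have orthonormal coframes $(\nu\theta^1,\theta^2)$
and $(\theta^1,\nu\theta^2)$. Differentiating, we find that their connection forms are
$\omega$ and $\omega-\mu|T|\theta^2$, respectively. In particular
$d\omega=-\kappa\nu\,\theta^1\wedge\theta^2$. Since
$d(|T|\theta^2)=\Delta h\,\theta^1\wedge\theta^2=\mu\nu\,\theta^1\wedge\theta^2$, the
curvature of $\tilde g$ is $\kappa+\mu^2$.
\end{proof}

\begin{teo}\label{texist}
Let $\M^2$ be complete, with $\kappa\ge-4H^2$ and universal cover $\widetilde\M$. There is
a complete $H$-multigraph in $\M^2\times\R$ if and only if
\begin{equation}\label{total}
\int_{\widetilde\M}(4H^2+\kappa)\le2\pi .
\end{equation}
\end{teo}

\begin{proof}
We may assume that $\M$ is simply connected. Let $\Sigma$ be a complete multigraph. It is
noncompact, and by Theorem \ref{tcrit} the map $\pi$ is a diffeomorphism and
$\tilde g\ge\nu^2g$ is complete. By Lemma \ref{lsister}, \eqref{total} is the Cohn-Vossen
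inequality for $\tilde g$.

Conversely, assume \eqref{total}. By the Gauss--Bonnet formula $\M$ is not a sphere, so it
is a plane. If $P\equiv0$, it is a hyperbolic plane, and $u=(2/\mu)\cosh(\mu r/2)$ defines
an entire $H$-graph, $r$ being the distance to a point. So suppose $P(x_0)>0$ for some
$x_0\in\M$.

A smooth disk of area $V$ and boundary length $L$ satisfies
$4\pi V\le L^2+2\int_0^V(V-t)\kappa^*(t)\,dt$, where $\kappa^*$ is the decreasing
rearrangement of its curvature \cite[Theorem 1]{To}. As $\kappa=P-\mu^2$, $P\ge0$ and
$\int P\le2\pi$, we get $L\ge\mu V$. Filling the holes of each component, the same holds
for every smooth bounded open set. By the coarea formula, $\mu\int|u|\le\int|Du|$ for all
compactly supported $u\in BV(\M)$.

Take $0<\mu_i<\mu$ with $\mu_i\to\mu$, and an exhaustion of $\M$ by smooth bounded domains
$U_i$. By the last inequality,
\[
\int_{\overline{U_i}}\sqrt{1+|Du|^2}+\mu_i\int u
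\]
is coercive on the $BV$ functions vanishing outside $U_i$. Hence it has a minimizer $u_i$.
We use two standard facts \cite{Gi,Mas}. The subgraph of such a minimizer locally
minimizes perimeter plus $\mu_i$ times volume in $U_i\times\R$; and in a three-manifold a
local minimizer of this kind has smooth boundary. So the boundary $\Sigma_i$ of the
subgraph is a stable surface of mean curvature $\mu_i/2$, properly embedded in
$U_i\times\R$, with $\nu\ge0$. Since $u_i$ is finite almost everywhere, we can translate
the $\Sigma_i$ vertically so that they pass through points converging to $(x_0,0)$.

The second fundamental form of a two-sided stable surface of constant mean curvature is
bounded at each point in terms of the distance to the boundary and of a bound for the
ambient curvature \cite{RST}. Hence a subsequence of the pointed immersions converges to a
complete $H$-surface $\Sigma$ through $(x_0,0)$, with $\nu\ge0$. We pass to its universal
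cover. By stability and the Harnack inequality, normalized positive Jacobi functions on
larger and larger balls of the $\Sigma_i$ subconverge to a positive Jacobi function $\psi$
on $\Sigma$.

If $\nu\equiv0$, then $\Sigma$ is a flat plane and $\Delta\psi=-P\psi\le0$. So $\psi$ is
constant and $P(x_0)=0$, a contradiction. Therefore $\nu>0$.
\end{proof}

\begin{remark}
A nontrivial group of covering transformations of a plane is infinite. So if $\M^2$ is not
simply connected, \eqref{total} holds only when $\kappa\equiv-4H^2$.
\end{remark}

\section{Complete $H$-graphs for $n\ge4$}

In every dimension, a counterexample to the theorem of \cite{ER} has to grow
exponentially. Parabolic surfaces in homogeneous spaces were treated in \cite{MaPR}.

\begin{pro}\label{pgrowth}
Let $n\ge2$, and let $\Sigma$ be a complete stable $H$-hypersurface, for instance a
complete multigraph, with $\delta^2=\mu^2+c(\Sigma)>0$. Then the bottom of the spectrum of
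its Laplacian is positive. In particular its volume growth is not subexponential.
\end{pro}

\begin{proof}
Put $m=n-1$. The tensor $A-\mu(I-T\otimes T)$ has trace $-\mu\nu^2$, so its squared norm
is at least $\mu^2\nu^4/n$. That is,
$|A|^2\ge m\mu^2+2\mu\ip T{\nabla\nu}-\frac mn\mu^2\nu^4$. For $\phi=\sqrt{\nu^2+\eta^2}$,
with $\eta=\delta/2\mu$, we obtain from \eqref{jacobi}
\[
\phi(\Delta\phi+q\phi)=\eta^2\Big(q+\frac{|\nabla\nu|^2}{\phi^2}\Big)
\ge\eta^2\Big((m\delta^2-\mu^2\eta^2)(1-\nu^2)+\frac{\mu^2\nu^4}{n}\Big)\ge\varepsilon
\]
for a constant $\varepsilon>0$. Stability, tested on $\phi f$ with $f\in C_c^\infty$,
gives $\varepsilon\int f^2\le(1+\eta^2)\int|\nabla f|^2$.
\end{proof}

Our examples are graphs over thin neighborhoods of hypersurfaces $\Gamma$ of the base. We
call $\Gamma$ \emph{strictly stable} if its Jacobi operator $J$ satisfies
$-\int fJf\ge\varepsilon\int f^2$ for some $\varepsilon>0$ and all
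$f\in C_c^\infty(\Gamma)$.

\begin{lema}\label{lthin}
Let $(\M^n,g_0)$ be complete. Let $\Gamma\subset\M$ be a connected, two-sided, properly
embedded, strictly stable hypersurface whose principal curvatures have constant sum $nH$.
Suppose that a group of isometries of $\M$ preserves $\Gamma$ and acts on it cocompactly.
Then for each $\eta\in(0,1)$ there is a complete metric $g_1$ on $\M$ with
\[
|g_1-g_0|_{g_0}\le\eta,\qquad \Ric_{g_1}\ge\Ric_{g_0}-\eta g_0,
\]
such that $(\M,g_1)\times\R$ contains a complete $H$-graph over a domain lying in the
$\eta$-neighborhood of $\Gamma$.
\end{lema}

\begin{proof}
We choose the graph first, and then correct the volume form of the base.

By cocompactness, $\Gamma$ has an embedded tubular neighborhood $\{|s|<s_0\}$, on which
$g_0=ds^2+g_s$ has bounded geometry. We orient it so that $\dv\partial_s=nH$ on $\Gamma$.
Take $0\le\varrho\in C_c^\infty(\Gamma)$, not identically zero. By strict stability there
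is a positive solution $\varphi\in L^2$ of $-J\varphi=\varrho$. Put
$b=\varrho/\varphi\ge0$, a smooth function with compact support. Local elliptic estimates
and the Harnack inequality show that $\varphi$ is bounded and that
$|\nabla^j\varphi|\le C_j\varphi$ for all $j$. We normalize $\varphi\le1$, and extend
$\varphi$ and $b$ independently of $s$.

Let $\mathbf n$ be the unit vector field in the direction of
$\partial_s-s\nabla\log\varphi$. Its derivatives are bounded, and a Taylor expansion gives
\begin{equation}\label{divn}
\dv\mathbf n=nH-s\,\frac{J\varphi}{\varphi}+s^2G=nH+bs+s^2G,
\end{equation}
where $G$ and its derivatives are bounded. For small $\varepsilon>0$ put
\[
r=\varepsilon\varphi,\qquad y=s/r,\qquad \Omega=\{|y|<1\},\qquad
u=\varepsilon^{-1}\operatorname{artanh}y .
\]
Then $r\nabla y=\partial_s-s\nabla\log\varphi$. On $\Omega$, the field
$\nabla u/\sqrt{1+|\nabla u|^2}$ equals
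\[
X=\Big(1+\frac{\varepsilon^2(1-y^2)^2}{|\nabla y|^2}\Big)^{-1/2}\mathbf n,
\]
and this formula is smooth on $\{|y|\le2\}$.

Identify $\{|y|\le2\}$ with $\Gamma\times[-2,2]$ by means of $y$. We write $O(\psi)$ for a
quantity which is bounded by a constant times $\psi$, together with each of its
derivatives, in the product metric. The constants do not depend on $\varepsilon$. The
coefficient of $\mathbf n$ in $X$ is $1+O(\varepsilon^2r^2)$. So by \eqref{divn}, and as
$r\le\varepsilon$,
\[
rX=\partial_y+O(r^2),\qquad \dv X=nH+bs+O(\varepsilon r).
\]
The flow lines of $rX$ cross $\Gamma\times[-2,2]$ in bounded time. The flow has bounded
derivatives, and $r$ changes by a bounded factor along each line. Hence the transport
equation
\[
X(f)=nH-\dv X,\qquad f|_{y=0}=0,
\]
has a smooth solution. Writing $f=-\frac12bs^2+f_1$, we have
$rX(f_1)=O(\varepsilon r^2)$, and so $f_1=O(\varepsilon r^2)$.

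Fix a smooth function $\beta$ with support in $(-2,2)$ and $\beta=1$ on $[-1,1]$. Each
derivative for the metric $g_0$ costs at most a factor $C/r$. Therefore $\beta(y)f_1$ has
$C^2(g_0)$-norm at most $C\varepsilon$.

Given a small $\sigma>0$, take a logarithmic cutoff $\zeta:\R\to[0,1]$ with support in
$(-\sigma,\sigma)$, equal to $1$ near $0$, and with $|s\zeta'|+|s^2\zeta''|\le\sigma$.
Then take $\varepsilon\le\sigma$ so small that $\zeta=1$ on
$[-2\varepsilon,2\varepsilon]$. The function
\[
F=-\tfrac12\zeta(s)\,bs^2+\beta(y)f_1
\]
equals $f$ on $\Omega$, and $|F|+|\nabla F|+|\nabla^2F+\zeta b\,ds^2|\le C\sigma$. Define
$g_1$ by multiplying $g_0$ by $e^{2F/(n-1)}$ on the hyperplanes orthogonal to $\mathbf n$,
keeping $\mathbf n$ as their unit normal. Outside the tubular neighborhood, $g_1=g_0$.
Then $g_1-g_0$ has $C^1$-norm at most $C\sigma$. Up to errors of the same size, the only
second derivative which changes the curvature is $\partial_s^2F$. Thus
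\[
\Big|\Ric_{g_1}-\Ric_{g_0}-\zeta b\Big(ds^2+\frac{g_s}{n-1}\Big)\Big|\le C\sigma .
\]
As $\zeta b\ge0$, the required inequalities hold for small $\sigma$, and $g_1$ is
complete.

Since $\nabla u$ is a multiple of $\mathbf n$, the gradient of $u$ and its norm are the
same for $g_0$ and $g_1$. On $\Omega$ the volume form has been multiplied by $e^f$. So
$\dv_{g_1}X=\dv X+X(f)=nH$, and the graph of $u$ has mean curvature $H$. Finally,
$|u|\to\infty$ at $\partial\Omega$. So the graph is closed in $\M\times\R$, and hence
complete.
\end{proof}

We obtain strict stability from Brooks' theorem \cite{Br}: the universal cover of a closed
manifold with nonamenable fundamental group has positive bottom of the spectrum. Gaia,
Mazzeo and Miranda \cite{GMM} used it in this way to prove the following (their Theorem 1
and its proof). \emph{For each $n\ge4$ and each number $\mathcal H$ close enough to $n-1$,
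there is a connected, properly embedded, strictly stable hypersurface of $\mathbb H^n$
whose principal curvatures have sum $\mathcal H$, and on which a Schottky group acts
cocompactly.} Only the second part of the next theorem relies on their result.

\begin{teo}\label{tcounter}
Let $n\ge4$.
\begin{enumerate}
\item[1)] For every $H>0$ there are a complete $\M^n$ and a complete $H$-graph $\Sigma$
over a domain of $\M^n$ with $c(\Sigma)>0$.
\item[2)] For some $H>(n-1)/n$ there is a complete $H$-graph over a domain of a complete
$\M^n$ with $\Ric\ge-(n-1)$ everywhere.
\end{enumerate}
\end{teo}

\begin{proof}
1) The connected sum of two copies of $\mathbb S^1\times\mathbb S^{n-2}$ has a metric of
positive scalar curvature $S$ \cite{GL}. Its fundamental group is free of rank two. So its
universal cover $(\Gamma,g_\Gamma)$ has bottom of the spectrum $\lambda_0>0$. For
$\mu>0$, put
\[
Q=\Big(\mu^2+\frac S{n-1}\Big)g_\Gamma-\Ric_\Gamma,\qquad
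g_s=(1+\mu s)^2g_\Gamma-s^2Q
\]
for small $|s|$. Extend $g_s$ by a convex interpolation so that $g_s=g_\Gamma$ for large
$|s|$. Then $g_0=ds^2+g_s$ is a complete metric on $\M=\Gamma\times\R$, invariant under
the covering group.

The hypersurface $\{s=0\}$ has shape operator $\mu I$, and its normal curvature tensor is
$Q$. By the Gauss and Codazzi equations, along it
\[
\Ric_{g_0}=(n-1)\mu^2\,ds^2+\Big(\frac S{n-1}-(n-3)\mu^2\Big)g_\Gamma,\qquad
J=\Delta+2(n-1)\mu^2 .
\]
For small $\mu$, it is therefore strictly stable, and $\Ric_{g_0}$ has a positive lower
bound on a uniform neighborhood of it. Lemma \ref{lthin}, with $\eta$ small, gives a
complete graph of mean curvature $(n-1)\mu/n$ with $c(\Sigma)>0$. A homothety gives any
$H>0$.

2) Apply Lemma \ref{lthin} to a hypersurface from \cite{GMM} with $\mathcal H>n-1$. Then
rescale $g_1$ so that $\Ric\ge-(n-1)$. The scale factor can be taken to tend to $1$ as
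$\eta\to0$, so the mean curvature stays above $(n-1)/n$ for small $\eta$.
\end{proof}

\begin{remark}
Two questions in dimension two are not settled here. The best value of $C_2$ lies in
$[\pi,6\pi]$; Remark \ref{rsharp} suggests that it is $\pi$, but we have not proved this.
Nor have we shown that, over an arbitrary base, no complete stable $H$-surface has
$4H^2+c(\Sigma)>0$. Proposition \ref{pgrowth} gives this only under subexponential area
growth.
\end{remark}

\end{document}
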